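\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prob}[theorem]{Problem}

\newcommand{\E}{\mathbb{E}}

\title{The sum of the extreme eigenvalues of $K_{r+1}$-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\lambda_1$ and $\lambda_n$ be the largest and the smallest adjacency eigenvalue of an $n$-vertex graph. The classical bounds of Wilf and Hoffman show that every $r$-partite graph satisfies $\lambda_1+\lambda_n\le (1-\frac{2}{r})n$. A problem going back to Brandt [Discrete Math. 183 (1998)] asks how large $\lambda_1+\lambda_n$ can be if the graph is only assumed to be $K_{r+1}$-free. We solve this problem for every $r\ge 24$. We prove that every $K_{r+1}$-free graph, regular or not and of any order, satisfies $\lambda_1+\lambda_n\le (1-\frac{2}{r})n$, and that only the regular Tur\'an graphs attain this bound. For $3\le r\le 23$ we prove the same bound with an additive error of $\frac{3n}{r(r+1)}$. The proof deletes the vertices with small Perron entries and then applies a new lower bound on the clique number of a weighted graph. As an application, the sharp bound remains true for large $n$ when $K_{r+1}$ is replaced by any color-critical graph of chromatic number $r+1\ge 25$.
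\end{abstract}

{\bf MSC classification}\,: 05C50, 05C35

{\bf Keywords}\,: Tur\'an theorem; Spectral radius; Smallest eigenvalue; Clique number; Color-critical graphs.

\section{Introduction}

All graphs are finite and simple. For a graph $G$, we denote by $|G|$, $e(G)$, $\omega(G)$, $\alpha(G)$ and $\chi(G)$ its order, size, clique number, independence number and chromatic number. We write $u\sim v$ if $u$ and $v$ are adjacent, and a sum $\sum_{u\sim v}$ always runs over {\it ordered} pairs. The neighborhood of $v$ is $N(v)$, and $\overline N(v):=V(G)\setminus N(v)$. In particular, $v\in\overline N(v)$. The eigenvalues of the adjacency matrix $A(G)$ of an $n$-vertex graph are $\lambda_1(G)\ge\cdots\ge\lambda_n(G)$. It is often convenient to write
\[ \lambda(G):=\lambda_1(G) \quad\text{and}\quad \mu(G):=-\lambda_n(G), \]
and we drop the argument when the graph is clear.

\subsection{The classical spectral bounds}

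The Tur\'an graph $T_{n,r}$ is the complete $r$-partite graph of order $n$ in which any two parts differ in size by at most one. By Tur\'an's theorem \cite{Turan41}, a $K_{r+1}$-free graph of order $n$ has at most $(1-\frac1r)\frac{n^2}{2}$ edges, and equality forces $r\mid n$ and $G=T_{n,r}$. Both of the following inequalities strengthen this estimate.

\begin{theorem}[Wilf \cite{Wilf86}, Nikiforov \cite{Niki02}]\label{thm-WN}
Every $K_{r+1}$-free graph $G$ of order $n$ satisfies
\[ \lambda_1(G)\le \Big(1-\frac1r\Big)n \quad\text{and}\quad \lambda_1^2(G)\le \Big(1-\frac1r\Big)2e(G). \]
\end{theorem}

At the other end of the spectrum, Hoffman \cite{Hof70} proved that an $r$-partite graph satisfies $\lambda_1\le (r-1)|\lambda_n|$. Together with Theorem \ref{thm-WN}, this gives
\begin{equation}\label{eq-partite}
\lambda_1(G)+\lambda_n(G)\le \frac{r-2}{r-1}\,\lambda_1(G)\le\Big(1-\frac2r\Big)n \quad\text{for every $r$-partite graph $G$.}
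\end{equation}
If $r\mid n$, then $\lambda_1(T_{n,r})=(1-\frac1r)n$ and $\lambda_n(T_{n,r})=-\frac nr$, so (\ref{eq-partite}) is sharp. Unlike Theorem \ref{thm-WN}, Hoffman's bound does not extend from $r$-partite graphs to $K_{r+1}$-free graphs. Weaker estimates on $\lambda_n$ for $K_{r+1}$-free graphs were given by Nikiforov \cite{Niki06}.

\subsection{The sum of the extreme eigenvalues}

The sum $\lambda_1+\lambda_n$ is nonnegative, and for a connected graph it vanishes exactly when the graph is bipartite. Brandt \cite{Bra98} studied this sum in connection with Erd\H{o}s's problems on the local density of triangle-free graphs. He proved that $\lambda_1+\lambda_n\le(3-2\sqrt2)n$ for regular triangle-free graphs, and he conjectured the bound $4n/25$ for these graphs. Csikv\'ari \cite{Csi22} showed that the first bound holds without regularity. Balogh, Clemen, Lidick\'y, Norin and Volec \cite{BCLNV23} confirmed the conjecture with the bound $15n/94$. The corresponding question for larger cliques also goes back to Brandt's paper; see \cite{LNO16} and the survey \cite{LN23}.

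\begin{prob}\label{prob-Brandt}
Let $r\ge3$ and let $n$ be large. What is the maximum of $\lambda_1(G)+\lambda_n(G)$ over all $K_{r+1}$-free graphs $G$ of order $n$?
\end{prob}

The closest earlier work that we know of is due to de Lima, Nikiforov and Oliveira \cite{LNO16}. They proved that the least signless Laplacian eigenvalue of a $K_{r+1}$-free graph is at most $(1-\frac{3}{3r-1})n$, and they conjectured that $T_{n,r}$ maximizes it when $r\ge3$ and $n$ is large. For a regular graph this eigenvalue equals $\lambda_1+\lambda_n$. Thus their result applies to the regular case of Problem \ref{prob-Brandt}, where it exceeds the value in (\ref{eq-partite}) by about $n/r$.

\medskip
\noindent{\bf Motivation.}
Two standard tools come close to (\ref{eq-partite}) for a regular $K_{r+1}$-free graph $G$. The ratio bound (see \cite{BH12}) gives $\alpha(G)\le \frac{n\mu}{\lambda+\mu}$, and a theorem of Fajtlowicz \cite{Faj78}, applied to the complement of $G$, gives $r\ge \frac{2n}{n-\lambda+\alpha(G)}$. Hence
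\begin{equation}\label{eq-near}
\lambda-\frac{n}{\lambda+\mu}\,\mu\le\Big(1-\frac2r\Big)n.
\end{equation}
However, Theorem \ref{thm-WN} shows that every $K_{r+1}$-free graph with $\lambda-\mu>(1-\frac2r)n$ has $\lambda+\mu<n$, and then (\ref{eq-near}) is weaker than what we need. So we have to use more information about $\mu$ than a bound on independent sets, and we also have to handle irregular graphs.

\section{Main results}

We solve Problem \ref{prob-Brandt} for every $r\ge24$, by showing that (\ref{eq-partite}) holds for all $K_{r+1}$-free graphs. No assumption on the order is needed.

\begin{theorem}[Main result]\label{thm-main}
Let $r\ge24$. Every $K_{r+1}$-free graph $G$ of order $n$ satisfies
\[ \lambda_1(G)+\lambda_n(G)\le\Big(1-\frac2r\Big)n. \]
Equality is attained exactly when $r\mid n$ and $G=T_{n,r}$.
\end{theorem}

\noindent{\bf Remark.}
A regular Tur\'an graph together with at most $r-1$ isolated vertices gives the value $(r-2)\lfloor n/r\rfloor$. So Theorem \ref{thm-main} determines the maximum exactly when $r\mid n$, and up to an additive error less than $r$ for every $n$. The bound fails for $r=2$, since $\lambda_1(C_5)+\lambda_5(C_5)>0$.

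\medskip
We derive Theorem \ref{thm-main} from the following family of inequalities. Each of them is tight for the regular Tur\'an graphs.

\begin{theorem}\label{thm-beta}
Let $r\ge3$ and $0<\beta<r-1$, and put $\gamma:=1-\frac{1+\beta}{r}$. Assume that
\begin{itemize}
\item[\rm (i)] $\beta(1-\frac1r)<\gamma^2$; or
\item[\rm (ii)] $r\ge24$, $1\le\beta\le\frac87$ and $\beta(1-\frac1r)<\frac87\gamma^2$.
\end{itemize}
Then every $K_{r+1}$-free graph $G$ of order $n$ satisfies $\lambda_1(G)+\beta\lambda_n(G)\le\gamma n$.
\end{theorem}

For $3\le r\le23$ we do not obtain the sharp bound, but part (i) gives the following estimate. Its right-hand side is smaller than $(1-\frac3{3r-1})n$ for every $r\ge3$.

\begin{coro}\label{cor-all}
Let $r\ge3$. Every $K_{r+1}$-free graph $G$ of order $n$ satisfies
\[ \lambda_1(G)+\lambda_n(G)\le\Big(1-\frac2r+\frac{3}{r(r+1)}\Big)n. \]
\end{coro}

Indeed, take $\beta=\frac{r-2}{r+1}$, so that $\gamma=\frac{r^2-r+1}{r(r+1)}$ is the displayed coefficient. Condition (i) reads $(r-2)(r-1)r(r+1)<(r^2-r+1)^2$, which holds because the left-hand side equals $(r^2-r-1)^2-1$. Since $\beta<1$ and $\lambda_n\le0$, we get $\lambda_1+\lambda_n\le\lambda_1+\beta\lambda_n\le\gamma n$.

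Applying Theorem \ref{thm-main} first with $r=24$ and then with $r=\omega(G)$, we obtain a spectral bound on the clique number.

\begin{coro}
If $G$ has order $n$ and $\lambda_1+\lambda_n>\frac{11}{12}n$, then
\[ \omega(G)\ge\frac{2n}{n-\lambda_1-\lambda_n}. \]
\end{coro}

This is stronger than Wilf's bound $\omega(G)\ge\frac{n}{n-\lambda_1}$ whenever $\lambda_1-\lambda_n<n$.

\subsection{Application: Forbidding a general graph}

A graph $F$ is {\it color-critical} if $\chi(F-e)<\chi(F)$ for some edge $e$. Simonovits \cite{Sim68} proved that, for large $n$, such a graph has the same Tur\'an number as the clique of the same chromatic number. We prove a result of the same kind for $\lambda_1+\lambda_n$.

\begin{theorem}\label{thm-F}
Let $F$ be a fixed graph with $\chi(F)=r+1\ge25$, and let $G$ be an $F$-free graph of order $n$. Then
\[ \lambda_1(G)+\lambda_n(G)\le\Big(1-\frac2r+o(1)\Big)n. \]
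If $F$ is color-critical and $n$ is large enough, then $\lambda_1(G)+\lambda_n(G)\le(1-\frac2r)n$, and equality is attained exactly when $r\mid n$ and $G=T_{n,r}$.
\end{theorem}

\medskip
\noindent{\bf Our approach.}
Deleting a vertex never decreases the smallest eigenvalue. We can therefore pass from a counterexample to one in which every Perron entry is large. Deletions of this kind were used for the spectral radius by Nikiforov \cite{Niki08} and by Keevash, Lenz and Mubayi \cite{KLM14}, and for the signless Laplacian spectral radius by Zheng, Li and Li \cite{ZLL25}. Next, as in \cite{Niki02}, we weight each vertex by the square of its Perron entry. The smallest eigenvalue then forces every set of large weight to be dense, and Theorem \ref{thm-clique} turns this property into a large clique. Its proof follows the averaging scheme of Shearer \cite{She83}. The new ingredient is a pair of test functions that improves on the ratio bound in an average non-neighborhood (Facts 1--3 below).

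\section{Some auxiliary lemmas}

We begin with two standard facts about eigenvalues. A {\it Perron vector} of $G$ is a nonnegative unit eigenvector for $\lambda(G)$.

\begin{lem}\label{lem-delete}
Let $G$ be a graph with at least one edge, and let $\mathbf x$ be a Perron vector of $G$. For every vertex $v$,
\[ \lambda(G-v)\ge\lambda(G)-\frac{\lambda(G)x_v^2}{1-x_v^2} \quad\text{and}\quad \mu(G-v)\le\mu(G). \]
\end{lem}

\begin{proof}
Since $\lambda(G)>0$, we have $x_v<1$. The restriction of $\mathbf x$ to $G-v$ has squared norm $1-x_v^2$. The quadratic form of $A(G-v)$ takes on it the value $\lambda(G)-2x_v\sum_{u\in N(v)}x_u=\lambda(G)(1-2x_v^2)$. This gives the first inequality. The second follows from interlacing.
\end{proof}

\begin{lem}\label{lem-perron}
Let $G$ be a graph of order $n$ with at least one edge, and let $\mathbf x$ be a Perron vector of $G$. For every $\mathbf z\in\mathbb R^n$,
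\begin{equation}\label{eq-psd}
\sum_{u\sim v}z_uz_v\ge(\lambda+\mu)\Big(\sum_v x_vz_v\Big)^2-\mu\sum_vz_v^2 .
\end{equation}
Moreover,
\begin{equation}\label{eq-square}
\sum_{u\sim v}x_u^2x_v^2\ge\frac{\lambda}{n}.
\end{equation}
\end{lem}

\begin{proof}
The matrix $A(G)+\mu I$ is positive semidefinite, and $\mathbf x$ is a unit eigenvector for its eigenvalue $\lambda+\mu$. Hence $A(G)+\mu I-(\lambda+\mu)\mathbf x\mathbf x^{\mathrm T}$ is positive semidefinite, which is (\ref{eq-psd}). By the Cauchy--Schwarz inequality,
\[ \lambda^2=\Big(\sum_{u\sim v}x_ux_v\Big)^2\le 2e(G)\sum_{u\sim v}x_u^2x_v^2 . \]
Now (\ref{eq-square}) follows from $2e(G)\le\lambda n$.
\end{proof}

A {\it weighting} of $G$ is a function $w:V(G)\to[0,\infty)$. For a vertex set $U$ and a function $f$ on $V(G)$, we write $w(U):=\sum_{v\in U}w_v$ and $w(f):=\sum_vw_vf_v$. We put
\[ W:=w(V(G)) \quad\text{and}\quad B:=W^2-\sum_{u\sim v}w_uw_v=\sum_v w_v\,w(\overline N(v)). \]
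Given $a>0$, we call $w$ {\it $a$-dense} if
\begin{equation}\label{eq-dense}
\sum_{u\sim v}w_uw_vf_uf_v\ge a\big(w(f)^2-w(f^2)\big)\quad\text{for every } f:V(G)\to[0,\infty).
\end{equation}
This property is preserved when weights are decreased. Indeed, if $w'=hw$ with $0\le h\le1$, then we apply (\ref{eq-dense}) to $hf$ and use $w(h^2f^2)\le w'(f^2)$. In particular, the property passes to induced subgraphs.

The following theorem is the core of the paper.

\begin{theorem}\label{thm-clique}
Let $w$ be a nonzero $a$-dense weighting of a graph $G$. Assume that
\begin{itemize}
\item[\rm (i)] $0<k\le a$; or
\item[\rm (ii)] $\frac9{10}\le a\le1$ and $1\le k\le\frac87a$.
\end{itemize}
Then
\[ \omega(G)\ge\frac{(k+1)W^2}{kW+B}. \]
\end{theorem}

By (\ref{eq-dense}), every independent set has weight at most $1$. So the case $k=1$ has the same shape as the bound of Fajtlowicz used for (\ref{eq-near}). To prove Theorem \ref{thm-main} we need $k>1$.

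\subsection{Proof of Theorem \ref{thm-clique}}

Let $w$ be a nonzero $a$-dense weighting. For a vertex $v$ and each $u\in\overline N(v)$, define
\[ y_v:=w(\overline N(v)),\qquad m_v(u):=w\big(N(u)\cap\overline N(v)\big),\qquad M_v:=\sum_{u\in\overline N(v)}w_um_v(u). \]
Thus $M_v$ is twice the weight of the edges inside $\overline N(v)$. We write $\E$ for the expectation over a vertex $v$ chosen with probability $w_v/W$, and we omit the subscript $v$ when there is no risk of confusion. Put
\[ d:=\E[y]=B/W \quad\text{and}\quad \sigma^2:=\E[(y-d)^2]. \]
Taking $f$ to be the indicator function of $\overline N(v)$ in (\ref{eq-dense}), we get
\begin{equation}\label{eq-basic}
M_v\ge a(y_v^2-y_v).
\end{equation}
The next lemma improves (\ref{eq-basic}) on average when $d$ is slightly larger than $1$.

\begin{lem}\label{lem-gain}
Suppose that $\frac9{10}\le a\le1$, that $d\le\frac43$, and that $y_v\le2$ for every vertex $v$. Then
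\[ \E[M]+\sigma^2\ge\frac{4a}{7}(d^2-1). \]
\end{lem}

We keep the hypotheses of Lemma \ref{lem-gain} in the three facts below. For adjacent vertices $u$ and $v$, let $c(u,v):=w(\overline N(u)\cap\overline N(v))$. Define
\[ S_v:=\sum_{u\in\overline N(v)}w_um_v(u)^2,\qquad L_v:=\sum_{u\in N(v)}w_uc(u,v),\qquad R_v:=\sum_{u\in N(v)}w_uc(u,v)^2. \]

\noindent{\bf Fact 1.} If $y_v\ge1$, then $y_vM_v\ge a(y_v^2-y_v)+\frac{29}{40}S_v$.

\begin{proof}[Proof of Fact 1]
Let $f_u=1-\frac12m_v(u)$ for $u\in\overline N(v)$, and let $f_u=0$ otherwise. This function is nonnegative, since $m_v(u)\le y_v\le2$. We have $w(f)=y-M/2$ and $w(f^2)=y-M+S/4$. The left-hand side of (\ref{eq-dense}) equals
\[ M-S+\frac14\sum_{\substack{u\sim u'\\ u,u'\in\overline N(v)}}w_uw_{u'}m_v(u)m_v(u'), \]
which is at most $M-S+M^2/4$. Therefore (\ref{eq-dense}) gives
\[ \big(1+a(y-1)\big)M+\frac{1-a}{4}M^2\ge a(y^2-y)+\Big(1-\frac a4\Big)S. \]
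Here $1+a(y-1)\le y$, and the Cauchy--Schwarz inequality gives $M^2\le yS\le2S$. The fact follows because $1-\frac a4-\frac{1-a}2=\frac12+\frac a4\ge\frac{29}{40}$.
\end{proof}

\noindent{\bf Fact 2.} We have $\E\big[(1+\frac3{20}y)M\big]\ge a\,\E[y^2-y]+\frac34\E[R]$.

\begin{proof}[Proof of Fact 2]
Fix $v$. Let $f_u=1$ for $u\in\overline N(v)$, and let $f_u=\frac12c(u,v)$ for $u\in N(v)$. Then $w(f)=y+L/2$ and $w(f^2)=y+R/4$. The neighbors of a vertex $u\in N(v)$ in $\overline N(v)$ have total weight $y-c(u,v)$. So the left-hand side of (\ref{eq-dense}) is at most $M+(yL-R)+L^2/4$, and we obtain
\begin{equation}\label{eq-outer}
M+(1-a)\Big(yL+\frac{L^2}4\Big)\ge a(y^2-y)+\Big(1-\frac a4\Big)R.
\end{equation}
The number $L_v$ is the weight of the nonadjacent pairs between $N(v)$ and $\overline N(v)$. Counting these pairs from the side of $\overline N(v)$, we get
\begin{equation}\label{eq-L}
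L_v=\sum_{u\in\overline N(v)}w_u\big(y_u-y_v+m_v(u)\big)=M_v+\sum_{u\in\overline N(v)}w_u(y_u-y_v).
\end{equation}
Since $m_v(u)\le y_v$ and $y_u\le2$, this shows that $L_v\le2y_v$. Hence (\ref{eq-outer}) implies
\[ M+\frac3{20}yL\ge a(y^2-y)+\frac34R. \]
It remains to take expectations and to check that $\E[yL]\le\E[yM]$. The relation $u\in\overline N(v)$ is symmetric, so (\ref{eq-L}) gives
\[ \E[y(L-M)]=-\frac1{2W}\sum_v\sum_{u\in\overline N(v)}w_uw_v(y_u-y_v)^2\le0. \qedhere \]
\end{proof}

Let $J_v:=1$ if $y_v\ge1$, and let $J_v:=0$ otherwise. The third fact says that the gains in Facts 1 and 2 cannot both be small.

\medskip
\noindent{\bf Fact 3.} We have $2\,\E[JS]+\E[R]\ge\E[JyM]$.

\begin{proof}[Proof of Fact 3]
Consider an ordered triple $(v,u,u')$ with $u,u'\in\overline N(v)$ and $u\sim u'$. Each vertex of $\overline N(v)$ is adjacent to $u$, or to $u'$, or to neither of them. Thus
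\[ y_v\le m_v(u)+m_v(u')+c(u,u'). \]
Multiply this inequality by $J_vw_vw_uw_{u'}/W$ and sum over all such triples. The left-hand side gives $\E[JyM]$, and each of the first two terms on the right gives $\E[JS]$. For fixed $u$ and $u'$, the possible vertices $v$ have total weight $c(u,u')$. So the last term gives at most $\frac1W\sum_{u\sim u'}w_uw_{u'}c(u,u')^2=\E[R]$.
\end{proof}

\begin{proof}[{\bf Proof of Lemma \ref{lem-gain}}]
Multiply Fact 1 by $2J_v$, take expectations, and add Fact 2. Since $\frac34\ge\frac{29}{40}$, Fact 3 gives
\[ \E\Big[\Big(1+\frac3{20}y+2Jy\Big)M\Big]\ge a\,\E\big[(1+2J)(y^2-y)\big]+\frac{29}{40}\E[JyM]. \]
Let $p(y):=4$ for $y<1$, and let $p(y):=1+\frac{10}7y$ for $1\le y\le2$. Since $M\ge0$ and $\frac3{20}+2-\frac{29}{40}=\frac{57}{40}<\frac{10}7$, it follows that
\[ \E[p(y)M]\ge a\,\E\big[(1+2J)(y^2-y)\big]. \]
We have $p(y)\le4$ on $[0,2]$, so (\ref{eq-basic}) gives $\E[(4-p(y))M]\ge a\,\E[(4-p(y))(y^2-y)]$. Adding the last two inequalities and dividing by $4$, we obtain $\E[M]\ge a\,\E[\varphi(y)]$, where
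\[ \varphi(y):=\begin{cases}\frac14(y^2-y), & 0\le y<1,\\[2pt] \big(\frac32-\frac5{14}y\big)(y^2-y), & 1\le y\le2.\end{cases} \]
Expanding shows that
\[ \varphi(y)-\frac47(y^2-1)=\begin{cases}\frac1{28}(1-y)(9y+16), & 0\le y<1,\\[2pt] \frac1{14}(y-1)^2(8-5y), & 1\le y\le2.\end{cases} \]
This is nonnegative for $y\le\frac85$. For $\frac85\le y\le2$ it is at least $-\frac17(y-1)^2$, while $y-d\ge y-\frac43\ge\frac49(y-1)$ and $(\frac49)^2>\frac17$. Hence $\varphi(y)+(y-d)^2\ge\frac47(y^2-1)$ on all of $[0,2]$. Using $a\le1$ and $\E[y^2]\ge d^2$, we conclude that
\[ \E[M]+\sigma^2\ge a\,\E\big[\varphi(y)+(y-d)^2\big]\ge\frac{4a}7(d^2-1). \qedhere \]
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{thm-clique}}]
Let $\Psi(w):=\frac{(k+1)W^2}{kW+B}$ for $w\ne0$, and let $\Psi(0):=0$. This function is continuous, since $0\le\Psi(w)\le\frac{k+1}kW$. We prove that $\omega(G)\ge\Psi(w)$ for every $a$-dense weighting $w$ by induction on $|G|$. The case $w=0$, which includes the graph without vertices, is trivial.

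Let $w\ne0$. We may replace $w$ by a maximizer of $\Psi$ over the box $0\le w'\le w$, and then discard the vertices of weight zero. The new weighting is still nonzero and $a$-dense. Decreasing a weight can no longer increase $\Psi$, so
\[ 0\le\frac{\partial\ln\Psi}{\partial w_v}=\frac2W-\frac{k+2y_v}{(k+d)W}. \]
In other words,
\begin{equation}\label{eq-maxy}
y_v\le d+\frac k2\quad\text{for every vertex } v.
\end{equation}

We claim that
\begin{equation}\label{eq-goal}
\E[M]+\sigma^2\ge\frac{k(d-1)(k+d)}{k+1}.
\end{equation}
This is clear if $d\le1$, so let $d>1$. By (\ref{eq-basic}), we have $\E[M]\ge ad(d-1)$. In case (i) this proves (\ref{eq-goal}), because $\frac{k+d}{k+1}\le d$. In case (ii) we have $\frac{k+d}{k+1}\le\frac{1+d}2$, so the right-hand side of (\ref{eq-goal}) is at most $\frac{4a}7(d^2-1)$. If $d\ge\frac43$, then this is at most $ad(d-1)$. If $d<\frac43$, then (\ref{eq-maxy}) gives $y_v<\frac43+\frac47<2$ for every $v$, and Lemma \ref{lem-gain} applies. This proves (\ref{eq-goal}).

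For a vertex $v$, let $w^v$ be the restriction of $w$ to $G[N(v)]$, and let $W_v$ and $B_v$ be its values of $W$ and $B$. Then
\[ W_v=W-y_v \quad\text{and}\quad B_v=B-2\sum_{u\in\overline N(v)}w_uy_u+(y_v^2-M_v). \]
The sum in the middle has expectation $\E[y^2]=d^2+\sigma^2$. Therefore
\[ \E[W_v]=W-d \quad\text{and}\quad \E[B_v]=B-d^2-\sigma^2-\E[M]. \]
Put $\rho:=\frac1{k+d}$. Then $\Psi(w)=(k+1)\big(2\rho W-\rho^2(kW+B)\big)$. The inequality $s^2/t\ge2\rho s-\rho^2t$, valid for $t>0$, shows that
\[ \Psi(w^v)\ge(k+1)\big(2\rho W_v-\rho^2(kW_v+B_v)\big), \]
and this also holds when $w^v=0$. Taking expectations and using (\ref{eq-goal}), we get
\begin{align*}
\Psi(w)-\E[\Psi(w^v)]
&\le\frac{k+1}{(k+d)^2}\Big(d(k+d)-\sigma^2-\E[M]\Big)\\
&\le\frac{(k+1)d-k(d-1)}{k+d}=1.
\end{align*}
So some vertex $v$ satisfies $\Psi(w^v)\ge\Psi(w)-1$. By the induction hypothesis,
\[ \omega(G)\ge1+\omega(G[N(v)])\ge1+\Psi(w^v)\ge\Psi(w). \qedhere \]
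\end{proof}

\section{Proofs of Theorems \ref{thm-main}, \ref{thm-beta} and \ref{thm-F}}

We start with Theorem \ref{thm-beta}, on which the other two results depend.

\begin{proof}[{\bf Proof of Theorem \ref{thm-beta}}]
For a graph $H$, let $s(H):=\lambda(H)-\beta\mu(H)-\gamma|H|$. Suppose that $s(G_0)>0$ for some $K_{r+1}$-free graph $G_0$. Replace every vertex of $G_0$ by an independent set of size $t$, and every edge by a complete bipartite graph. This multiplies the order and both extreme eigenvalues by $t$, and it creates no $K_{r+1}$. Among the nonempty induced subgraphs of the new graph, choose $G$ with $s(G)$ maximum, and let $n:=|G|$. Then
\[ n>\lambda(G)\ge s(G)\ge t\,s(G_0)>0. \]
By choosing $t$ large, we may assume that $n$ is as large as we wish. Also, $G$ has an edge, so $\mu\ge1$. By Theorem \ref{thm-WN}, we have $\beta\mu<\lambda-\gamma n\le\beta n/r$. Hence $\mu<n/r$, and
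\begin{equation}\label{eq-range}
\gamma n<\lambda<\lambda+\mu<n.
\end{equation}

Let $\mathbf x$ be a Perron vector of $G$. Since $s(G-v)\le s(G)$, Lemma \ref{lem-delete} gives $\frac{\lambda x_v^2}{1-x_v^2}\ge\gamma$. That is,
\begin{equation}\label{eq-entry}
x_v^2\ge\xi:=\frac{\gamma}{\lambda+\gamma}\quad\text{for every vertex } v.
\end{equation}
We define
\[ W:=\frac{\lambda+\mu}{\mu},\qquad w_v:=Wx_v^2,\qquad a:=\xi(\lambda+\mu),\qquad k:=\frac{\beta(\lambda+\mu)}{\gamma n}. \]
The weighting $w$ has total weight $W$. For $f\ge0$, we use (\ref{eq-entry}) and then (\ref{eq-psd}) with $z_v=x_vf_v$ to get
\begin{align*}
\sum_{u\sim v}w_uw_vf_uf_v
&\ge W^2\xi\sum_{u\sim v}x_ux_vf_uf_v\\
&\ge \xi\big((\lambda+\mu)w(f)^2-\mu W w(f^2)\big)
=a\big(w(f)^2-w(f^2)\big).
\end{align*}
So $w$ is $a$-dense.

Next we check the hypotheses of Theorem \ref{thm-clique}. By Theorem \ref{thm-WN},
\[ \frac ka=\frac{\beta(\lambda+\gamma)}{\gamma^2n}\le\frac{\beta}{\gamma^2}\Big(1-\frac1r+\frac1n\Big). \]
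As $n$ is large, we have $k\le a$ in case (i) and $k\le\frac87a$ in case (ii). In case (ii) we also have $a\ge\gamma\ge1-\frac{15}{7\cdot24}>\frac9{10}$, because $\mu\ge1>\gamma$. Moreover, (\ref{eq-range}) gives $a<\gamma n/\lambda<1$ and $k>\beta\ge1$. Thus Theorem \ref{thm-clique} applies in both cases.

By (\ref{eq-square}), we have $B\le W^2(1-\lambda/n)$. Since $\omega(G)\le r$, Theorem \ref{thm-clique} yields
\[ \frac{k+1}{r}\le\frac kW+\frac{B}{W^2}\le\frac{k\mu}{\lambda+\mu}+1-\frac\lambda n . \]
Substituting the value of $k$ and multiplying by $\gamma rn$, we obtain
\[ \beta\big(\lambda-(r-1)\mu\big)\le\gamma\big((r-1)n-r\lambda\big). \]
Since $\beta+\gamma r=r-1$, this is equivalent to $\lambda-\beta\mu\le\gamma n$, which contradicts $s(G)>0$.
\end{proof}

For $\beta=1$, the last inequality in condition (ii) of Theorem \ref{thm-beta} reads $7r(r-1)<8(r-2)^2$, that is, $r^2-25r+32>0$. This holds for every $r\ge24$. By continuity, condition (ii) then holds for some $\beta_0=\beta_0(r)>1$ as well. We fix such a number $\beta_0$ for the rest of this section.

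\begin{proof}[{\bf Proof of Theorem \ref{thm-main}}]
The bound is the case $\beta=1$ of Theorem \ref{thm-beta}, and we have seen that $T_{n,r}$ attains it when $r\mid n$. Conversely, suppose that $\lambda-\mu=(1-\frac2r)n$. Theorem \ref{thm-beta} with $\beta=\beta_0$ gives
\begin{equation}\label{eq-stab}
(\beta_0-1)\lambda=\beta_0(\lambda-\mu)-(\lambda-\beta_0\mu)\ge(\beta_0-1)\Big(1-\frac1r\Big)n.
\end{equation}
By the second inequality of Theorem \ref{thm-WN}, we get $e(G)\ge(1-\frac1r)\frac{n^2}2$. Tur\'an's theorem now shows that $r\mid n$ and $G=T_{n,r}$.
\end{proof}

For Theorem \ref{thm-F}, we need the removal theorem of Erd\H{o}s, Frankl and R\"odl and the stability theorem of Erd\H{o}s and Simonovits.

\begin{lem}[See \cite{EFR86,Sim68}]\label{lem-known}
Let $F$ be a fixed graph with $\chi(F)=r+1\ge3$, and let $G$ be an $F$-free graph of order $n\to\infty$.
\begin{itemize}
\item[\rm (a)] One can make $G$ $K_{r+1}$-free by deleting $o(n^2)$ edges.
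\item[\rm (b)] If $e(G)\ge(1-\frac1r-o(1))\frac{n^2}2$, then one can turn $G$ into $T_{n,r}$ by adding and deleting $o(n^2)$ edges.
\end{itemize}
\end{lem}

\begin{proof}[{\bf Proof of Theorem \ref{thm-F}}]
By Weyl's inequality, deleting $\ell$ edges changes each eigenvalue by at most $\sqrt{2\ell}$. So Lemma \ref{lem-known}(a) and Theorem \ref{thm-beta} show that every $F$-free graph of order $n$ satisfies
\begin{equation}\label{eq-asym}
\lambda-\beta\mu\le\Big(1-\frac{1+\beta}r+o(1)\Big)n\quad\text{for }\beta\in\{1,\beta_0\}.
\end{equation}
This proves the first assertion.

Now let $F$ be color-critical, and put $s(H):=\lambda(H)-\mu(H)-(1-\frac2r)|H|$. Suppose that $G$ is $F$-free, that $n$ is large, and that $s(G)\ge0$. By Theorem \ref{thm-main}, it is enough to prove that $G$ is $r$-partite.

Starting with $G$, we repeatedly delete a vertex whose entry in a Perron vector of the current graph satisfies $x_v^2<\frac1{2i}$, where $i$ is the current order. By Lemma \ref{lem-delete}, such a deletion decreases $\lambda$ by less than $\frac{i-1}{2i-1}<\frac12$ and does not increase $\mu$. So it increases $s$ by more than $\frac12-\frac2r>\frac13$. By (\ref{eq-asym}), the maximum of $s$ over the $F$-free graphs of order at most $n$ is at most $o(n)$. Hence the process stops after $o(n)$ steps. It ends with a graph $H$ of order $h=(1-o(1))n$ and a Perron vector $\mathbf x$ of $H$ such that
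\begin{equation}\label{eq-H}
s(H)\ge\frac{n-h}3 \quad\text{and}\quad \frac1{2h}\le x_v^2\le\frac4h\ \text{ for every } v\in V(H).
\end{equation}
The last bound holds because $\lambda(H)x_v\le\sum_ux_u\le\sqrt h$ and $\lambda(H)\ge h/2$. From now on, $\lambda$ and $\mu$ refer to $H$.

Using (\ref{eq-asym}) as in (\ref{eq-stab}), we get $\lambda\ge(1-\frac1r-o(1))h$. Lemma \ref{lem-known}(a) and Theorem \ref{thm-WN} then give $e(H)\ge(1-\frac1r-o(1))\frac{h^2}2$. Choose a partition $V(H)=V_1\cup\cdots\cup V_r$ with the maximum number of crossing edges. Let $m$ be the number of edges inside the parts, and let $\overline m$ be the number of crossing non-edges. By Lemma \ref{lem-known}(b), there are $e(T_{h,r})-o(h^2)$ crossing edges. Thus $|V_i|=(\frac1r+o(1))h$ for every $i$, and $\overline m=o(h^2)$.

We claim that $m\le\overline m/100$. Let $\varepsilon:=\frac1{1000r}$. Any sets $U_i\subseteq V_i$ with $|U_i|\ge\varepsilon h$ span a complete $r$-partite graph with $|F|$ vertices in each $U_i$. Indeed, if we choose these vertices at random, then the expected number of crossing non-edges among them is $o(1)$. Since $F$ is color-critical, this has two consequences.
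\begin{itemize}
\item Every vertex has fewer than $\varepsilon h$ neighbors in its own part. Otherwise, by the choice of the partition, it has at least $\varepsilon h$ neighbors in every part, and we find a copy of $F$.
\item If $uv$ is an edge inside $V_i$, then $u$ and $v$ have fewer than $\frac h{2r}$ common neighbors in some part $V_j$ with $j\ne i$. Otherwise we take $U_i=V_i\setminus\{u,v\}$ and $U_j=V_j\cap N(u)\cap N(v)$ for $j\ne i$, and we again find a copy of $F$. So $u$ or $v$ lies in at least $\frac h{5r}$ crossing non-edges.
\end{itemize}
At most $10r\overline m/h$ vertices lie in that many crossing non-edges. Hence $m\le\varepsilon h\cdot10r\overline m/h=\overline m/100$, as claimed.

Let $\pi_i:=\sum_{v\in V_i}x_v^2$, so that $\sum_i\pi_i=1$ and $\sum_i\pi_i^2\ge\frac1r$. Apply (\ref{eq-psd}) to the restriction of $\mathbf x$ to $V_i$, and sum over $i$. By (\ref{eq-H}), this gives $\frac{8m}h\ge\frac{\lambda+\mu}r-\mu$, that is,
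\[ \lambda-(r-1)\mu\le\frac{8rm}h. \]
On the other hand, (\ref{eq-square}) and (\ref{eq-H}) give
\[ \frac\lambda h\le\sum_{u\sim v}x_u^2x_v^2\le1-\frac1r+\frac{32m}{h^2}-\frac{\overline m}{2h^2}. \]
Since $(r-1)(\lambda-\mu)=(r-2)\lambda+\big(\lambda-(r-1)\mu\big)$, we conclude that
\[ (r-1)s(H)\le\frac{(r-2)(32m-\overline m/2)+8rm}{h}\le-\frac{(10r-36)\,\overline m}{100h}. \]
Comparing this with (\ref{eq-H}), we see that $h=n$ and $\overline m=0$. Then $G=H$ and $m=0$, so $G$ is $r$-partite.
\end{proof}

\section{Concluding remarks}

We have shown that the regular Tur\'an graphs maximize $(\lambda_1+\lambda_n)/n$ among all $K_{r+1}$-free graphs when $r\ge24$ (Theorem \ref{thm-main}). The same holds among large $F$-free graphs when $F$ is color-critical with $\chi(F)=r+1\ge25$ (Theorem \ref{thm-F}). Two questions remain.

\subsection{Forbidding small cliques}

For $3\le r\le23$, Corollary \ref{cor-all} leaves a gap of $\frac{3n}{r(r+1)}$ in Problem \ref{prob-Brandt}. The number $24$ comes from the constant $\frac87$ in Theorem \ref{thm-clique}, which our proof needs to exceed $\frac{r(r-1)}{(r-2)^2}$. We chose the test functions in Facts 1 and 2 for simplicity and did not optimize them.

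\begin{prob}
Does every $K_{r+1}$-free graph of order $n$ satisfy $\lambda_1+\lambda_n\le(1-\frac2r)n$ when $3\le r\le23$?
\end{prob}

\subsection{The weight of the smallest eigenvalue}

The argument for (\ref{eq-partite}) shows that $r$-partite graphs satisfy
\begin{equation}\label{eq-last}
\lambda_1+\beta\lambda_n\le\Big(1-\frac{1+\beta}r\Big)n
\end{equation}
for every $0\le\beta\le r-1$. For $K_{r+1}$-free graphs, the case $\beta=0$ is Wilf's theorem. Theorem \ref{thm-beta} gives (\ref{eq-last}) for every fixed $0<\beta<\frac87$ once $r$ is large enough.

\begin{prob}
Determine the largest $\beta=\beta(r)$ for which (\ref{eq-last}) holds for all $K_{r+1}$-free graphs. Is $\beta(r)$ bounded as $r\to\infty$?
\end{prob}

\begin{thebibliography}{99}

\bibitem{BCLNV23}
J. Balogh, F.C. Clemen, B. Lidick\'y, S. Norin, J. Volec, The spectrum of triangle-free graphs, SIAM J. Discrete Math. 37 (2023) 1173--1179.

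\bibitem{Bra98}
S. Brandt, The local density of triangle-free graphs, Discrete Math. 183 (1998) 17--25.

\bibitem{BH12}
A.E. Brouwer, W.H. Haemers, Spectra of Graphs, Springer, New York, 2012.

\bibitem{Csi22}
P. Csikv\'ari, Note on the sum of the smallest and largest eigenvalues of a triangle-free graph, Linear Algebra Appl. 650 (2022) 92--97.

\bibitem{EFR86}
P. Erd\H{o}s, P. Frankl, V. R\"odl, The asymptotic number of graphs not containing a fixed subgraph and a problem for hypergraphs having no exponent, Graphs Combin. 2 (1986) 113--121.

\bibitem{Faj78}
S. Fajtlowicz, On the size of independent sets in graphs, Congr. Numer. 21 (1978) 269--274.

\bibitem{Hof70}
A.J. Hoffman, On eigenvalues and colorings of graphs, in: Graph Theory and its Applications, Academic Press, New York, 1970, pp. 79--91.

\bibitem{KLM14}
P. Keevash, J. Lenz, D. Mubayi, Spectral extremal problems for hypergraphs, SIAM J. Discrete Math. 28 (2014) 1838--1854.

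\bibitem{LNO16}
L. de Lima, V. Nikiforov, C. Oliveira, The clique number and the smallest $Q$-eigenvalue of graphs, Discrete Math. 339 (2016) 1744--1752.

\bibitem{LN23}
L. Liu, B. Ning, Unsolved problems in spectral graph theory, Oper. Res. Trans. 27 (4) (2023) 33--60.

\bibitem{Niki02}
V. Nikiforov, Some inequalities for the largest eigenvalue of a graph, Combin. Probab. Comput. 11 (2002) 179--189.

\bibitem{Niki06}
V. Nikiforov, The smallest eigenvalue of $K_r$-free graphs, Discrete Math. 306 (2006) 612--616.

\bibitem{Niki08}
V. Nikiforov, A spectral condition for odd cycles in graphs, Linear Algebra Appl. 428 (2008) 1492--1498.

\bibitem{She83}
J.B. Shearer, A note on the independence number of triangle-free graphs, Discrete Math. 46 (1983) 83--87.

\bibitem{Sim68}
M. Simonovits, A method for solving extremal problems in graph theory, stability problems, in: Theory of Graphs (Proc. Colloq., Tihany, 1966), Academic Press, New York, 1968, pp. 279--319.

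\bibitem{Turan41}
P. Tur\'an, On an extremal problem in graph theory (in Hungarian), Mat. Fiz. Lapok 48 (1941) 436--452.

\bibitem{Wilf86}
H.S. Wilf, Spectral bounds for the clique and independence numbers of graphs, J. Combin. Theory Ser. B 40 (1986) 113--117.

\bibitem{ZLL25}
J. Zheng, Y. Li, H. Li, The signless Laplacian spectral Tur\'an problems for color-critical graphs, arXiv preprint, 2025.

\end{thebibliography}
\end{document}
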